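\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OSU}{\varOmega^{SU}}
\newcommand{\OU}{\varOmega^{U}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
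\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\sign}{sign}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Calabi--Yau manifolds and Milnor's theorem for SU-bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor showed that every unitary bordism class of positive dimension contains a possibly disconnected algebraic manifold. We prove analogues of this theorem for $SU$-bordism. Every class of dimension $4k+2$ contains a projective Calabi--Yau manifold. In any positive even dimension, a class and its negative both contain Calabi--Yau manifolds if and only if its Pontryagin numbers vanish. Without the K\"ahler condition this obstruction disappears: for positive $n\ne2,4$, every class of dimension $2n$ contains a compact complex manifold with trivial canonical bundle, with the number of components bounded in terms of $n$.
\end{abstract}

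\maketitle

\section{Preliminaries: $SU$-bordism and twistor families}

We call a compact complex manifold \emph{$K$-trivial} if it carries a nowhere vanishing holomorphic form of top degree. On each component this form is unique up to a constant, so a $K$-trivial $n$-fold $X$ has a well-defined class $[X]$ in the special unitary bordism group $\OSU_{2n}$. As in~\cite{LLP}, a \emph{Calabi--Yau manifold} is a compact K\"ahler manifold with $c_1=0$; we allow any $SU$-structure refining its complex structure. Manifolds may be disconnected or empty unless stated otherwise.

Let $s_n$ be the sum of the $n$th powers of the Chern roots. The characteristic number $s_n(X)$ vanishes on decomposable classes. We write $\kappa$ for the class of a $K3$ surface, which generates $\OSU_4\cong\Z$.

\begin{theorem}[Novikov \cite{Nov}]\label{novikov}
We have $\OSU\otimes\Q\cong\Q[y_i\colon i\ge2]$, where $y_i\in\OSU_{2i}$ and $s_i(y_i)\ne0$.
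\end{theorem}

The number $s_{2k}$ is the Pontryagin number that detects polynomial generators of $\varOmega^{SO}\otimes\Q$. Hence the classes with vanishing Pontryagin numbers form the ideal $(y_3,y_5,\ldots)$ of $\OSU\otimes\Q$.

The integral structure is described inside the unitary bordism ring $\OU$. Let $\partial\colon\OU_{2n}\to\OU_{2n-2}$ take a manifold to the submanifold dual to $c_1$. Let $\cW\subset\OU$ consist of the classes all of whose Chern numbers containing the factor $c_1^2$ vanish.

\begin{theorem}[Conner--Floyd, Wall, Stong; see \cite{CF,Sto,CLP}]\label{structure}
The group $\cW$ is preserved by $\partial$, and $\partial^2=0$. It has a commutative product $*$ with the following properties.
\begin{itemize}
\item[(a)] $\cW\cong\Z[x_1,x_3,x_4,\ldots]$, where $\deg x_i=2i$, $\partial x_1=2$, $\partial x_{2k}=x_{2k-1}$, and
\[
\partial(a*b)=a*\partial b+\partial a*b-x_1*\partial a*\partial b.
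\]
\item[(b)] $H(\cW,\partial)$ is a polynomial algebra over $\Z/2$ with one generator in degree $4$ and one in each degree $8k$, $k\ge2$.
\item[(c)] The forgetful map $\OSU\to\cW$ is a ring homomorphism whose kernel is the torsion. Its image is $\partial\cW$ in degrees $8k+4$ and $\ker\partial$ in all other degrees.
\item[(d)] The even-dimensional torsion of $\OSU$ is the sum of the groups $\theta^2\OSU_{8k}$, where $\theta\in\OSU_1$ is the circle with its invariant framing.
\end{itemize}
\end{theorem}

It follows that the even-dimensional part of $\OSU$, modulo torsion and $\partial\cW$, is the algebra
\[
\cH=\bigoplus_k H_{8k}(\cW,\partial).
\]
This is polynomial over $\Z/2$ with one generator in each degree $8k$, $k\ge1$.

\begin{theorem}[Beauville--Bogomolov \cite{Bea}]\label{BB}
A connected Calabi--Yau manifold has a finite unramified cover which is a product of factors of three kinds: complex tori, $d$-folds with $d\ge3$ and Todd genus $1+(-1)^d$, and irreducible symplectic $2r$-folds, whose Todd genus is $r+1$.
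\end{theorem}

By a theorem of Milnor \cite[p.~130]{Sto}, every class in $\OU_{2n}$, $n>0$, contains a projective manifold. Limonchenko, L\"u and Panov \cite{LLP} proved that Calabi--Yau hypersurfaces generate the ring $\OSU[\frac12]$; algebraic versions appear in \cite{LYZ,Zol}. They asked which classes contain an actual Calabi--Yau manifold, rather than a difference of two, and in particular whether $y_i$ and $-y_i$ can both do so. Low dimensions were studied in \cite{LLP,CLP}. Theorem~\ref{kahler} answers the second question for all $i$, and the first in every odd complex dimension.Our main result, Theorem~\ref{main}, concerns $K$-trivial manifolds that need not be K\"ahler. We obtain them by a method that goes back to Calabi \cite{Cal} and was developed in the following form by Fei \cite{Fei1,Fei2}; see also \cite{LZ}.

\begin{construction}\label{twistor}
Let $S$ be a $K3$ surface with a Ricci-flat K\"ahler metric. Its parallel complex structures $I_t$, $t\in\C P^1$, are the fibres of a holomorphic submersion $\cS\to\C P^1$, the \emph{twistor family} \cite{HKLR}. We take $I_0$ to be the given structure and $I_\infty=-I_0$. The family is smoothly trivial, and its relative canonical bundle is the pullback of $\cO(-2)$.

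Let $Z$ be a compact complex manifold and $f\colon Z\to\C P^1$ a holomorphic map. The fibre product $f^*\cS$ is a complex manifold, diffeomorphic to $Z\times S$ with the product orientation. Its canonical bundle is the pullback of $K_Z\otimes f^*\cO(-2)$.
\end{construction}

\section{Calabi--Yau representatives for the Conner--Floyd homology}

Anticanonical hypersurfaces are zero in $\cH$, so other manifolds are needed to represent this algebra. In this section we write line bundles additively and use the same letters for their first Chern classes.

\begin{construction}\label{Xab}
Fix $a\ge1$ and $b\ge0$, and put
\[
m_1=2a+3,\quad m_2=2b+2,\quad G=\Gr(2,m_1)\times\Gr(2,m_2).
\]
Let $A_1,A_2$ be the duals of the tautological bundles, and let $\sigma_i=\det A_i$. Then $-K_G=m_1\sigma_1+m_2\sigma_2$.

Let $N\to G$ be the bundle of lines $\cO(-\lambda)\subset\Sym^2A_1$, and put $Q=\Sym^2A_1/\cO(-\lambda)$. A point of $N$ is a binary quadratic form up to scale. The roots of these forms give a double cover $\pi\colon\widetilde N\to N$, branched along a smooth divisor. Write
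\[
\cA=\pi_*\cO=\cO\oplus\cO(-\ell),
\]
where the second summand consists of the elements of trace zero. We have $\pi_*\cO(1)=A_1$ and $\pi_*\cO(2)=Q$. Thus $A_1$ is an invertible $\cA$-module; let $\nu$ be its norm.

Suppose that $R$ is a bundle of rank $2$, on a manifold dominating $N$, which is a generically invertible $\cA$-module. Each element of $\cA$ acts on $R$ with determinant equal to its norm, so
\begin{equation}\label{norm}
\det(R\otimes_{\cA}A_1)=\det R+\nu.
\end{equation}
Taking $R=\cA$ and $R=A_1$, we find
\[
\nu=2\sigma_1+\lambda=\ell+\sigma_1,\qquad \det Q=\nu+\sigma_1,\qquad -K_N=-K_G+3\ell.
\]
The line bundle $\nu$ is a quotient of $\Sym^2A_1$, hence is globally generated.

In the bundle of lines $\cO(-H)\subset\cO(-\ell)\oplus\mathfrak{sl}(A_2)$ over $N$, consider the family of quadric surfaces
\[
Y=\{[u:J]\colon J^2=u^2\cdot\mathrm{id}\},
\]
where $u$ is squared in $\cA$. Its fibres are singular only at the points $J=0$ over the branch divisor. That divisor is smooth, so $Y$ is smooth. By adjunction,
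\[
-K_Y=m_1\sigma_1+m_2\sigma_2+2\ell+2H.
\]

The $\cA$-linear maps $u\pm J\colon\cA\otimes A_2(-H)\to\cA\otimes A_2$ have product zero. Both have rank at least $2$ everywhere: they are injective on $1\otimes A_2$ where $u\ne0$, and $J$ has rank $1$ where $u=0$. So both have constant rank $2$, and
\[
R_0=\operatorname{coker}(u-J),\qquad R_1=R_0\otimes_{\cA}A_1
\]
are bundles of rank $2$ on $Y$. The cokernel of $1\otimes A_2\to R_0$ is a line bundle on the divisor $\{u=0\}$, whose class is $H-\ell$. Together with \eqref{norm} this gives
\[
\det R_0=H-\ell+\sigma_2,\qquad \det R_1=H+\sigma_1+\sigma_2.
\]
Therefore the bundle
\[
\cE=Q\bigl((a-1)\sigma_1+b\sigma_2\bigr)\oplus R_0(\nu)\oplus R_1
\]
has determinant $-K_Y$. It is globally generated, because $Q$, $R_0(\nu)$ and $R_1$ are quotients of $\Sym^2A_1$, $A_2(\nu)\oplus A_2(\sigma_1)$ and $A_1\otimes A_2$ respectively. The zero set $X_{a,b}\subset Y$ of a general section of $\cE$ is thus a projective $K$-trivial manifold of complex dimension $4(a+b)$.
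\end{construction}

We detect these manifolds by their Pontryagin numbers modulo $2$; compare \cite{CL}. Put $\beta(z)=1+\beta_1z+\beta_2z^2+\cdots$, with indeterminate coefficients. For a complex bundle $V$ with Chern roots $v_i$, let $P(V)=\prod\beta(v_i^2)$ modulo $2$, and extend $P$ multiplicatively to virtual bundles. Then $P(M)=\langle P(\cT M),[M]\rangle$ defines a ring homomorphism $\OU\to\Z/2[\beta_1,\beta_2,\ldots]$.

On reductions of integral classes $\Sq^2$ is a derivation, so $\Sq^2P(V)=0$. For such classes, Wu's formula on a stably complex manifold reads
\begin{equation}\label{wu}
\langle\Sq^2w,[M]\rangle=\langle c_1w,[M]\rangle.
\end{equation}

\begin{lemma}\label{PX}
The polynomial $P(X_{a,b})$ is the square of the coefficient of $s^at^b$ in
\[
\frac{\beta(s)^{2a+3}\,\beta(t)^{2b+1}}{\beta(s+t)}.
\]
\end{lemma}
\begin{proof}
Let $p\colon Y\to G$ be the projection. We have $P(X_{a,b})=\langle\varPhi,[G]\rangle$, where
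\[
\varPhi=p_*\bigl(c_6(\cE)P(\cT Y-\cE)\bigr).
\]
The construction of $Y$ and $\cE$ is natural in the pair $(A_1,A_2)$, and $\cT G=\sum_i(m_iA_i-\End A_i)$ in $K$-theory. We may therefore regard $\varPhi$ as a universal class, with coefficients in $\Z/2[\sigma_1,\sigma_2,h_1,h_2]$, where $h_i=c_2(A_i)$.

We first show that one may set $\sigma_1=\sigma_2=0$. Let $\delta=\Sq^2+\sigma_1$. We have
\[
\Sq^2c_6(\cE)=c_1(\cE)c_6(\cE),\qquad
\Sq^2p_*w=p_*\bigl(\Sq^2w+c_1(\cT_p)w\bigr),
\]
where $\cT_p$ is the tangent bundle along the fibres. Since $c_1(\cE)+c_1(\cT_p)\equiv\sigma_1$, it follows that $\delta\varPhi=0$. The complex $(\Z/2[\sigma_1,\sigma_2,h_1,h_2],\delta)$ is the tensor product of two complexes with differentials
\[
\sigma_1^ih_1^j\mapsto(i+j+1)\sigma_1^{i+1}h_1^j,\qquad
\sigma_2^ih_2^j\mapsto(i+j)\sigma_2^{i+1}h_2^j.
\]
Its homology is spanned by monomials in $h_1,h_2$, and its boundaries lie in the ideal $(\sigma_1,\sigma_2)$. Hence $\varPhi$ differs from $\varPhi_0=\varPhi|_{\sigma_1=\sigma_2=0}$ by a boundary. Boundaries vanish on $[G]$ by \eqref{wu}.

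To compute $\varPhi_0$, restrict to the maximal torus of $SL_2\times SL_2$. Let $\pm y$ and $\pm z$ be the weights of $A_1$ and $A_2$, so that $h_1\equiv y^2$ and $h_2\equiv z^2$. The invariant form $q\in\Sym^2A_1$ gives an invariant section of $Q$ on the fibre $\C P^2$ of $N$. It vanishes only at $[q]$, and does so transversally. So the factor $c_2(Q)$ reduces the integral to the fibre of $Y$ over $[q]$, and there $Q$ cancels the tangent space of $\C P^2$.

Over $[q]$ we have $\cA=\C\times\C$, and $\nu$ has weight zero. The fibre is $\mathbb P(A_2)\times\mathbb P(A_2)$, and $R_0$ is the sum of the two tautological quotient lines. Their classes $\xi,\eta$ satisfy $\xi^2=\eta^2=z^2$. The Chern roots of $R_1$ are $\xi+y$ and $\eta-y$. Those of the fibre and of $\End A_i$ are even. Hence
\[
P(\cT Y-\cE)=\beta(h_1)^{2m_1}\beta(h_2)^{2m_2-2}\beta(h_1+h_2)^{-2}
\]
on this fibre. The integral of $\xi\eta(\xi+y)(\eta-y)$ over the fibre is $-y^2$, so $\varPhi_0$ is $h_1$ times the last expression. The only monomial in $h_1,h_2$ that is nonzero on $[G]$ is $h_1^{2a+1}h_2^{2b}$, and its value is $1$. This gives the formula.
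\end{proof}

\begin{lemma}\label{Hgen}
The algebra $\cH$ is generated by the manifolds $X_{a,b}$ and the Hilbert square $S^{[2]}$ of a projective $K3$ surface.
\end{lemma}
\begin{proof}
By \eqref{wu}, $P(\partial M)=\langle c_1P(\cT M-\det\cT M),[M]\rangle=0$, so $P$ is defined on $\cH$. Also, $s_{2j}\equiv\Sq^2s_{2j-1}$, so the monomial $\beta_j$ never occurs in $P(M)$ for an $SU$-manifold $M$. Consequently, $\beta_k^2$ never occurs in the value of $P$ on a decomposable class. We find an indecomposable element of $\cH_{8k}$ in each of three cases.

\smallskip\noindent\textbf{I.} $k=1$.
For a projective $5$-fold $M$, Serre duality gives $\Td(\partial M)=2\Td(M)$. So the Todd genus is even on $\partial\OU_{10}$, whereas $\Td(S^{[2]})=3$.

\smallskip\noindent\textbf{II.} $k$ is not a power of $2$.
Choose $0<a<k$ with $\binom ka$ odd. By Lemma~\ref{PX}, the monomial $\beta_k^2$ occurs in $P(X_{a,k-a})$.

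\smallskip\noindent\textbf{III.} $k=2r$ is a power of $2$.
By Lemma~\ref{PX}, $P(X_{k,0})$ is the fourth power of the coefficient of $s^r$ in $\beta(s)^{k+1}$, so it contains $\beta_r^4$. If $X_{k,0}$ were decomposable, then $\beta_r^2$ would occur in the value of $P$ on some element of $\cH_{8r}$. By induction, this group is spanned by decomposables and one further class. For $r>1$ that class is $X_{r,0}$, on which $P$ is a fourth power. For $r=1$ it is $S^{[2]}$, on which the coefficient of $\beta_1^2$ is $c_2^2+2c_4=828+648$, see \cite{EGL}. In neither case does $\beta_r^2$ occur.
\end{proof}

Let $\cC_n\subset\OSU_{2n}$ be the set of classes of projective $K$-trivial $n$-folds. It is a monoid, and $\cC_i\cdot\cC_j\subset\cC_{i+j}$.

\begin{proposition}\label{generate}
The monoid $\cC_n$ generates the group $\OSU_{2n}$.
\end{proposition}
\begin{proof}
The group $\OU$ is generated by products of projective spaces and Milnor hypersurfaces \cite{Sto}. These have very ample anticanonical bundles, so $\partial\OU$ is generated by projective $K$-trivial manifolds. By Lemma~\ref{Hgen}, the statement holds modulo torsion. In particular, it holds for $\OSU_{8k}$. An elliptic curve represents $\theta^2$, so Theorem~\ref{structure}\,(d) finishes the proof.
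\end{proof}

\section{$SU$-bordism classes of Calabi--Yau manifolds}

To pass from differences of manifolds to manifolds, we need $s$-numbers of both signs. For constant $f$, the following is the construction of Borcea \cite{Bor} and Voisin \cite{Voi}. Nonconstant maps will be used in the next section.

\begin{construction}\label{BV}
Let $S$ be a projective $K3$ surface with a holomorphic involution $\iota$ whose fixed set is a nonempty curve $\varGamma$. We use two examples:
\begin{itemize}
\item the double plane branched along a sextic, for which $\chi(\varGamma)=-18$;
\item the Kummer surface of a product of two elliptic curves, with $\iota$ induced by $(-1,1)$. Here $\varGamma$ consists of eight rational curves, and $\chi(\varGamma)=16$.
\end{itemize}
The Ricci-flat metric in an invariant K\"ahler class is invariant. As $\iota$ changes the sign of the holomorphic $2$-form, the map $(s,t)\mapsto(\iota s,-t)$ is a holomorphic involution of $\cS$.

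Let $n\ge3$, and let $Z$ be a connected projective $(n-2)$-fold with an involution $\tau$ whose fixed set is a nonempty divisor $D$. Suppose that $f\colon Z\to\C P^1$ is holomorphic and satisfies
\[
f\circ\tau=-f,\qquad K_Z\cong f^*\cO(2).
\]
Then $M=f^*\cS$ is $K$-trivial and has a holomorphic involution $\tau\times\iota$. Its fixed set $D\times\varGamma$ has codimension $2$. Evaluation at a fixed point shows that the volume form is invariant. Let $M'$ be the blow-up of the fixed set, and let $X$ be the quotient of $M'$ by the involution. Then $X$ is a connected $K$-trivial $n$-fold. It is projective if $f\equiv0$.
\end{construction}

\begin{lemma}\label{sX}
Let $x$ be the first Chern class of the normal bundle of $D$ in $Z$. Then
\[
2s_n(X)=s_n(M)+\gamma_n\,\chi(\varGamma)\,\langle x^{n-3},[D]\rangle,
\]
where $\gamma_n=2^n-\binom n2+(n-1)\bigl(1-(-1)^n\bigr)>0$. Moreover, $s_n(M)=0$ if $n\ge4$, and $s_3(M)=72\chi(Z)$ if $n=3$.
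\end{lemma}
\begin{proof}
The map $f$ takes each component of $D$ to $0$ or $\infty$. So the normal bundle $V$ of $D\times\varGamma$ has Chern roots $x$ and $y$, where $y$ comes from $\varGamma$. By adjunction, $\langle y,[\varGamma]\rangle=-\chi(\varGamma)$.

Let $F\subset M'$ be the exceptional divisor and $e$ its class. The cokernel of the differential of $M'\to M$ is the sheaf $V/\cO_F(F)$ on $F$. The pullback of $\cT X$ equals $\cT M'+\cO(2F)-\cO(F)$ in $K$-theory. Therefore $2s_n(X)=s_n(M)+\langle g(e),[F]\rangle$, where
\[
g(e)=\frac{(x-e)^n-x^n+(y-e)^n-y^n+(2e)^n}{e}.
\]
On $F$ we have $(e-x)(e-y)=0$, and $e$ has degree $-1$ on the fibres of $F\to D\times\varGamma$. Integration along the fibres takes $g(e)$ to
\[
\frac{g(x)-g(y)}{y-x}\equiv-\bigl(2^n+n-1+(-1)^n\bigr)x^{n-2}-\gamma_nx^{n-3}y\pmod{y^2}.
\]
Since $y^2=0$ and $x^{n-2}=0$, the first formula follows.

The bundle $\cT M$ is an extension of bundles pulled back from $Z$ and from the threefold $\cS$. So $s_n(M)=0$ for $n\ge4$. For $n=3$ we have $s_3(M)=3\chi(Z\times S)$.
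\end{proof}

\begin{lemma}\label{signs}
For every $n\ge3$, the number $s_n$ takes both signs on $\cC_n$.
\end{lemma}
\begin{proof}
Let $Z$ be the double cover of $\C P^{n-2}$ branched along a smooth hypersurface of degree $2n-2$, and let $f\equiv0$. Then $s_n(M)=0$ and $\langle x^{n-3},[D]\rangle>0$. Apply Lemma~\ref{sX} to the two choices of $S$.
\end{proof}

\begin{lemma}\label{monoid}
Let $L$ be a submonoid of a finitely generated abelian group. If no nonzero homomorphism from the group to $\R$ is nonnegative on $L$, then $L$ is a subgroup of finite index.
\end{lemma}
\begin{proof}
The real convex cone spanned by $L$ is the whole space. So, modulo torsion, each element of the group is a nonnegative combination of elements of $L$, and the coefficients may be taken rational. Thus each element has a positive multiple in $L$. If $x\in L$ and $-mx\in L$ with $m\ge1$, then $-x=(m-1)x-mx\in L$.
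\end{proof}

\begin{lemma}\label{ideal}
Let $n$ be even, and let $x\in\OSU_{2n}$ have vanishing Pontryagin numbers. Then $x$ is a sum of products of two $SU$-bordism classes of odd complex dimension.
\end{lemma}
\begin{proof}
There is no torsion in this dimension, so we may work in $\cW$. The ideal $I=(x_3,x_5,\ldots)$ is a subcomplex, and
\[
\cW/I=\varLambda\oplus x_1\varLambda,\qquad\varLambda=\Z[x_1^2,x_4,x_6,\ldots].
\]
For $r\in\varLambda$ we have $\partial r=0$ and $\partial(x_1r)=2r$. In particular, $\partial$ is injective on $\cW/I$ in odd complex dimensions, so $y_3,y_5,\ldots$ lie in $I$. A nonzero multiple of $x$ therefore lies in $I$. Since $\cW/I$ is torsion-free, $x\in I$.

By Theorem~\ref{structure}\,(a), the map $1-x_1*\partial$ is a ring involution of $\cW$. Its invariants are the cycles. Hence $x_1*x_1$ and $x_{2k}*(x_{2k}-x_1*x_{2k-1})$, $k\ge2$, are cycles. Their images in $H(\cW/I)=\varLambda/2$ are algebraically independent. Comparing dimensions with Theorem~\ref{structure}\,(b), we see that $H(\cW)\to H(\cW/I)$ is injective.

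It follows that $x=\partial w$ for some $w\in\cW$. The element $w$ has odd complex dimension and is a cycle modulo $I$, so $w\in I$. Writing $w=\sum x_{2k-1}*w_k$, we obtain $x=\sum x_{2k-1}*\partial w_k$. The factors come from $\OSU$ by Theorem~\ref{structure}\,(c).
\end{proof}

These lemmas combine to give the K\"ahler form of Milnor's theorem.

\begin{theorem}\label{kahler}
Let $n\ge1$ and $x\in\OSU_{2n}$.
\begin{itemize}
\item[(a)] If $n$ is odd, then $x$ contains a projective Calabi--Yau manifold.
\item[(b)] The classes $x$ and $-x$ both contain Calabi--Yau manifolds if and only if all Pontryagin numbers of $x$ vanish. The manifolds can then be chosen projective.
\item[(c)] If $n$ is even, there is an integer $\mu(x)$, depending only on the Pontryagin numbers of $x$, such that $x+m\kappa^{n/2}$ contains a Calabi--Yau manifold exactly when $m\ge\mu(x)$.
\end{itemize}
\end{theorem}
\begin{proof}
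(a) We prove by induction on odd $n$ that $\cC_n=\OSU_{2n}$. Let $\varphi\colon\OSU_{2n}\to\R$ be a homomorphism that is nonnegative on $\cC_n$. Every decomposable monomial of degree $2n$ in the $y_i$ has a factor $y_i$ with $i<n$ odd. Both $y_i$ and $-y_i$ lie in $\cC_i$, so $\varphi$ vanishes on $y_i\,\cC_{n-i}$. By Proposition~\ref{generate} it vanishes on all decomposables. Thus $\varphi$ is a multiple of $s_n$, and $\varphi=0$ by Lemma~\ref{signs}. (For $n=1$ the group is finite.) Now apply Lemma~\ref{monoid} and Proposition~\ref{generate}.

(b) If the Pontryagin numbers vanish, then $\pm x\in\cC_n$ by (a) and Lemma~\ref{ideal}. Conversely, Theorem~\ref{BB} shows that a connected Calabi--Yau manifold has $\Td\ge0$. In the case of equality its cover has a torus factor or a factor of odd complex dimension, so its Pontryagin numbers vanish. If $x$ and $-x$ both contain Calabi--Yau manifolds, then equality holds for every component of both.

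(c) We first prove by induction on even $n$ that $\cC_n+\Z\kappa^{n/2}=\OSU_{2n}$. This is clear for $n=2$. Let $n\ge4$, and let $\varphi$ be nonnegative on $\cC_n$ and zero on $\kappa^{n/2}$. By (a), it vanishes on products of two classes of odd complex dimension.

Take $u\in\OSU_{4i}$ and $v\in\OSU_{4j}$ with $i,j>0$ and $i+j=n/2$. By induction, $m\kappa^i\pm u\in\cC_{2i}$ and $m\kappa^j\pm v\in\cC_{2j}$ for large $m$. Multiplying by powers of $\kappa$ gives $\varphi(u\kappa^j)=\varphi(\kappa^iv)=0$. Then
\[
0\le\varphi\bigl((m\kappa^i\pm u)(m\kappa^j+v)\bigr)=\pm\varphi(uv).
\]
So $\varphi$ vanishes on decomposables, and we conclude as in (a).

The set of $m$ for which $x+m\kappa^{n/2}$ contains a Calabi--Yau manifold is therefore nonempty. It is closed under adding $1$, and it is bounded below because $\Td\ge0$. By (b), it depends only on the Pontryagin numbers of $x$.
\end{proof}

In particular, for any choice of the generators, $y_i$ and $-y_i$ both contain Calabi--Yau manifolds if and only if $i$ is odd. The theorem does not give the value of $\mu(x)$, which depends on the Chern numbers that occur for the factors in Theorem~\ref{BB}.

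\section{Non-K\"ahler representatives for $SU$-bordism classes}

A connected manifold with $b_1>0$ has a connected cyclic cover of every degree. We now show that the classes of $K$-trivial manifolds of this kind point in all directions.

\begin{lemma}\label{b1signs}
For every $n\ge3$, the number $s_n$ takes both signs on connected $K$-trivial $n$-folds with $b_1>0$.
\end{lemma}
\begin{proof}
We first construct an $(n-2)$-fold $Z_0$ with a map $t\colon Z_0\to\C P^1$ such that $K_{Z_0}\cong t^*\cO(d-2)$ for an even $d\ge0$. It will have an involution covering $t\mapsto-t$ whose fixed set is a divisor. For $n=3$, take $Z_0=\C P^1$ and $d=0$.

For $n\ge4$, write $n-1=c+d$ with $c\in\{1,2\}$ and $d$ even. Let $V\subset\C P^{n-1}$ be the cone, with vertex $v$, over a smooth hypersurface of degree $c$. Choose forms $F_0,F_1$ of degree $d+1$, with $F_1$ general and $F_0$ general among those of multiplicity $d$ at $v$. Consider
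\[
Z'=\{t_0^dF_0=t_1^dF_1\}\subset V\times\C P^1,\qquad t=t_1/t_0.
\]
By Bertini's theorem $Z'$ is smooth away from $(v,0)$, and by adjunction its canonical bundle is $t^*\cO(d-2)$. Let $Z_0$ be its blow-up at $(v,0)$. The exceptional divisor is the smooth complete intersection
\[
\{g_c(z)=0,\ g_d(z)=t^d\}\subset\C P^{n-1},
\]
where $g_c$ defines $V$ and $g_d$ is a multiple of the initial form of $F_0$. Its discrepancy is $n-1-c-d=0$, so $K_{Z_0}\cong t^*\cO(d-2)$.

The exceptional divisor does not contain the point $z=0$. Hence the fixed set of $t\mapsto-t$ on $Z_0$ consists of the fibre over $\infty$ and the strict transform $D_0$ of the fibre over $0$. The former has trivial normal bundle. The normal class $x$ of $D_0$ is minus the restriction of the exceptional divisor, so $\langle x^{n-3},[D_0]\rangle=-cd$.

Now, for any $n\ge3$, take an elliptic curve $E$ and a general map $s\colon E\to\C P^1$ of degree $2$. Put
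\[
Z=\{(z,p)\in Z_0\times E\colon t(z)^2=s(p)\},
\]
with the involution $\tau$ acting on the first factor. This is the double cover of $Z_0$ branched along eight smooth fibres, so $K_Z\cong t^*\cO(d+2)$. The fixed set $D$ consists of two copies of that in $Z_0$. Let $r=d/2+1$, and set $f=t^r$ if $r$ is odd and $f=t^{r-1}+t^{-1}$ if $r$ is even. Then $f\circ\tau=-f$ and $K_Z\cong f^*\cO(2)$.

Construction~\ref{BV} gives a connected $K$-trivial $n$-fold $X$ with a nonconstant holomorphic map to $E$. This map does not lift to $\C$, so $b_1(X)>0$. By Lemma~\ref{sX}, for $n\ge4$ we have
\[
s_n(X)=-\gamma_n\,cd\,\chi(\varGamma).
\]
For $n=3$, the curve $Z$ has genus $3$ and $D$ consists of four points, so
\begin{equation}\label{s3}
s_3(X)=18\bigl(\chi(\varGamma)-8\bigr).
\end{equation}
In both cases $\chi(\varGamma)=16$ and $\chi(\varGamma)=-18$ give opposite signs.
\end{proof}

Negative Todd genus will come from surfaces of positive signature. We obtain these by a variant of the branched covers of Kodaira \cite{Kod} and Atiyah \cite{Ati}.

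\begin{lemma}\label{surfaces}
There are connected projective surfaces $B$, of both positive and negative signature, with $b_1(B)>0$ and with holomorphic maps $f_1,f_2\colon B\to\C P^1$ such that $K_B\cong f_1^*\cO(2)\otimes f_2^*\cO(2)$.
\end{lemma}
\begin{proof}
Let $C\to\C P^1$ be a Galois cover with group $(\Z/2)^2$ and seven branch points. For example, adjoin $\sqrt{p_1p_3}$ and $\sqrt{p_2p_3}$ for general polynomials $p_1,p_2,p_3$ of degrees $3,3,1$. Then $C$ has genus $4$, and $K_C^{\otimes2}$ is the pullback of $\cO(3)$.

Take a smooth curve of bidegree $(1,1)$ in $\C P^1\times\C P^1$, and let $\varDelta_i$ be the components of its preimage in $C\times C$. We use two choices.
\begin{itemize}
\item For a general curve, the preimage is smooth and $\sum\varDelta_i^2=32$.
\item For the diagonal, the $\varDelta_i$ are the four graphs of the deck transformations. They cross in pairs, with local equation $u^2=v^2$, and $\sum\varDelta_i^2=4\chi(C)=-24$.
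\end{itemize}

Let $C'\to C$ be the unramified cover with group $H_1(C;\Z/2)$. It induces zero on mod $2$ cohomology in positive degrees. So the preimage of each $\varDelta_i$ in $C'\times C'$ has even Chern class, and its line bundle has a square root. Form the corresponding branched double covers, and let $B_0$ be a connected component of their fibre product. It is smooth, because the branch curves are smooth and have normal crossings.

Let $R_i\subset B_0$ be the ramification divisors, so that $2R_i$ is the pullback of $\varDelta_i$. The bundle $\cT B_0$ differs from the pullback of $\cT(C\times C)$ by $\sum(\cO(R_i)-\cO(2R_i))$. Therefore
\[
3\sign B_0=-3\sum R_i^2=-\tfrac34\deg(B_0\to C\times C)\sum\varDelta_i^2,
\]
which has opposite signs for the two choices.

By the ramification formula, $K_{B_0}^{\otimes2}$ is the pullback of $\cO(3,3)\otimes\cO(1,1)$. So $K_{B_0}$ differs from the pullback of $\cO(2,2)$ by a line bundle of order at most $2$. Let $B\to B_0$ be a connected unramified cover of degree at most $2$ that trivialises it. Since $B$ maps onto $C$, we have $b_1(B)>0$.
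\end{proof}

\begin{construction}\label{sixfold}
For a surface $B$ as in Lemma~\ref{surfaces}, put
\[
X_B=f_1^*\cS\times_Bf_2^*\cS.
\]
By Construction~\ref{twistor}, this is a connected $K$-trivial $6$-fold, diffeomorphic to $B\times S\times S$ with the product orientation. So $b_1(X_B)>0$, and $X_B$ has the Pontryagin numbers of $-\frac1{16}\sign(B)\,\kappa^3$. When $c_1=0$ the Todd genus equals the $\widehat A$-genus, whence
\[
\Td(X_B)=-\tfrac12\sign B.
\]
\end{construction}

\begin{proposition}\label{cone}
For $n=3$ and for $n\ge5$, the classes of connected $K$-trivial $n$-folds with $b_1>0$ span $\OSU_{2n}\otimes\R$ as a convex cone.
\end{proposition}
\begin{proof}
For each $n$, let $U_n$ be the convex cone spanned by these classes, and put $\mathcal J=\bigoplus_n(U_n\cap-U_n)$. We have $U_n\cdot\cC_j\subset U_{n+j}$, so $\mathcal J$ is an ideal of $\R[y_2,y_3,\ldots]$ by Proposition~\ref{generate}. We must show that it contains all monomials other than $1$, $y_2$, $y_2^2$ and $y_4$.

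Lemma~\ref{b1signs} gives $y_3\in\mathcal J$. The class $[X_B]$ equals $-\frac1{16}\sign(B)\kappa^3$ plus a multiple of $y_3^2$. Both signs occur, so $y_2^3\in\mathcal J$.

By Lemma~\ref{b1signs} again, $U_4$ contains elements $y_4+ay_2^2$ and $-y_4+by_2^2$ for some $a,b\in\R$. Hence, for $w\in\cC_j$, the inclusion $y_2^2w\in\mathcal J$ implies $y_4w\in\mathcal J$. Taking $w=\kappa$ gives $y_2y_4\in\mathcal J$. Now $y_2^2w\in\mathcal J$ for all $w\in\cC_4$, and therefore $y_4^2\in\mathcal J$.

Finally, let $n\ge5$. By the above and induction on $n$, all decomposable monomials of degree $2n$ lie in $\mathcal J$. Lemma~\ref{b1signs} then gives $y_n\in\mathcal J$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $n\ge1$ and $n\ne2,4$.
\begin{itemize}
\item[(a)] Every class in $\OSU_{2n}$ contains a compact complex manifold with holomorphically trivial canonical bundle.
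\item[(b)] This manifold can be chosen with at most $k(n)$ connected components, where $k(n)$ depends only on $n$.
\item[(c)] A linear combination of Chern numbers which is not identically zero on $\OSU_{2n}$ is unbounded above and below on connected $K$-trivial $n$-folds.
\end{itemize}
\end{theorem}
\begin{proof}
The group $\OSU_2\cong\Z/2$ is generated by an elliptic curve, so assume $n>1$. By Proposition~\ref{cone} and Lemma~\ref{monoid}, the monoid generated by connected $K$-trivial $n$-folds with $b_1>0$ is a subgroup $L\subset\OSU_{2n}$ of finite index. The image of $\cC_n$ in the finite group $\OSU_{2n}/L$ is a submonoid, hence a subgroup. By Proposition~\ref{generate} it is the whole group. This proves (a).

The group $L$ is finitely generated, so it is generated as a monoid by finitely many connected $K$-trivial manifolds $X_1,\ldots,X_r$ with $b_1>0$. Choose a finite set $\varSigma\subset\OSU_{2n}$ that meets every coset of $L$ and is closed under adding torsion elements. Using (a), fix a $K$-trivial representative for each element of $\varSigma$.

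Any class has the form $\rho+\sum m_i[X_i]$ with $\rho\in\varSigma$ and $m_i\ge0$. When $m_i>0$, a connected $m_i$-fold cover of $X_i$ is $K$-trivial and has the Chern numbers of $m_i[X_i]$, so it represents this class up to torsion. Absorbing the torsion into $\rho$, we obtain a representative consisting of one of the fixed manifolds and at most $r$ connected ones. This proves (b).

By Proposition~\ref{cone}, a combination as in (c) takes both signs on connected $K$-trivial $n$-folds with $b_1>0$. Passing to cyclic covers proves (c).
\end{proof}

Part (c) says that the Chern numbers of connected $K$-trivial manifolds in these dimensions satisfy no nontrivial linear inequality, even with a constant term. For earlier unboundedness results on non-K\"ahler threefolds, see \cite{Fei1,HS}. Part (b) falls short of a full $SU$-analogue of Hirzebruch's problem on connected representatives:

\begin{question}
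Can one take $k(n)=1$ in Theorem~\ref{main}?
\end{question}

\section{Low dimensional $SU$-bordism classes}

We finish with complex dimensions $2$, $3$ and $4$, which include the two omitted from Theorem~\ref{main}.

\begin{example}
The exception $n=2$ is necessary. By Kodaira's classification, a connected $K$-trivial surface is a $K3$ surface, a torus or a primary Kodaira surface. The last two have vanishing Chern numbers. So the classes of $K$-trivial surfaces are exactly the nonnegative multiples of $\kappa$.
\end{example}

\begin{example}
The Euler characteristic identifies $\OSU_6$ with $2\Z$. Here Theorem~\ref{kahler}\,(a) also follows from \cite[Proposition~3.2]{LLP}, where threefolds with $\chi=\pm2$ are found in the Kreuzer--Skarke database. By \eqref{s3}, the threefolds of Lemma~\ref{b1signs} and their cyclic covers are connected $K$-trivial manifolds with $\chi=48m$ and $\chi=-156m$, for every $m\ge1$.
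\end{example}

\begin{example}
A class in $\OSU_8$ is determined by its Pontryagin numbers. By Theorem~\ref{kahler}\,(b), a nonzero class and its negative never both contain Calabi--Yau fourfolds. The statement in \cite{CLP} that $y_4$ and $-y_4$ are both represented is thus to be read modulo decomposables, as a statement about the values $s_4=\pm20$. In this weaker sense, both signs of $y_i$ are represented for every $i\ge3$, by Theorem~\ref{kahler}\,(a) and~(c).
\end{example}

We do not know whether the exception $n=4$ is necessary. By Theorem~\ref{kahler}\,(c) and its proof, Theorem~\ref{main}\,(a) holds for $n=4$ if and only if some negative multiple of $\kappa^2$ contains a $K$-trivial manifold. This would require a positive answer to the following.

\begin{question}
Is there a $K$-trivial fourfold with negative Todd genus?
\end{question}

\end{document}
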